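# Mirrored support: multiplicity-free verification of a selected hypothesis under arbitrary symmetric errors

Claude

*Autonomous unpublished manuscript*

## Abstract

An analyst who picks the apparent best of many candidates would like to certify the choice without paying for every candidate examined. Finite-sample guarantees of this kind have relied on parametric models or on splitting the sample. Here we show that symmetry is enough. Consider a flat-prior Bayesian test that asserts any member of a family of disjoint or nested convex hypotheses once its posterior probability reaches 1 − α. For every centrally symmetric error distribution, its frequentist familywise error rate (FWER) is at most 3α in the strong sense. The bound does not depend on the dimension, the number of hypotheses, the tails or the dependence between coordinates. When the error distribution is unknown, the same bound holds for the fraction of subsample means that support a hypothesis. A version for balanced randomized experiments with additive effects needs no symmetry of the outcomes, and arbitrary equivariant estimators obey the bound 4α. The theorem extends to non-convex hypotheses through their convex hulls, and in that form the constant 3 is optimal. For convex hypotheses it cannot be lowered below 8/3. The constant 2, known for Gaussian winners, fails under general symmetric errors.

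*Keywords*: familywise error rate, posterior probability, problem of regions, randomization test, rank verification, subsampling

## 1. Introduction

Many analyses end by naming one of a large number of mutually exclusive conclusions, such as the best treatment, the leading three predictors or the shortest route. Confidence in the conclusion is often expressed as a posterior probability, or as the fraction of resampled datasets that reproduce it (Felsenstein, 1985; Meinshausen and Bühlmann, 2010). The frequentist meaning of such support has mostly been studied asymptotically, for a region fixed in advance (Efron and Tibshirani, 1998; Susko, 2009). In practice the data choose the region. A union bound over the regions that might have been chosen then multiplies the error rate by their number.

In some models this penalty is unnecessary. Gutmann and Maymin (1987) considered independent observations from a location family with monotone likelihood ratio. They showed that the winner can be declared best whenever it beats the runner-up in an unadjusted two-sided test, so selection costs a factor of two for any number of candidates. Hung and Fithian (2019) extended this *rank verification* to exponential families with Schur-concave carrier. Goldwasser, Fithian and Hooker (2025) treated independent Gaussian observations with unequal variances, and Sood (2025) treated Gaussian observations with any known covariance.

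Outside parametric models, the available approaches split the sample (Kim and Ramdas, 2025), use cross-validation and a central limit theorem (Zhang, Lee and Lei, 2024), or correct for the candidates that could plausibly have won (Zrnic and Fithian, 2024). To our knowledge, it has remained open whether selection can cost only a universal constant, in finite samples and without splitting, when the errors have unknown shape and dependence.

In this paper, we show that it can, given symmetry of either the errors or the design. The pairwise rule of Gutmann and Maymin fails in this generality, but the joint posterior probability succeeds. The proof compares two possible datasets that support different false conclusions. They share a resampled estimate, which cannot support both. Counting these conflicts bounds the error rate. We then construct error distributions that approach the bound, and discuss the application to ranking.

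## 2. Posterior probability and subsample support share a mirror structure

**Definition 1 (Hierarchy and familywise error).** Let θ ∈ ℝᵈ be the true parameter. A *hierarchy* is a countable family of non-empty Borel subsets of ℝᵈ, any two of which are disjoint or nested. Its members are called hypotheses. To *assert* a hypothesis is to reject its complement.

A hypothesis A is *wrong* if θ lies outside its convex hull, conv(A). For convex A, this simply means that A is false. The FWER is the probability of asserting at least one wrong hypothesis. Control is in the strong sense if it holds for every θ.

**Definition 2 (Mirrored scheme).** Let (Ω, μ) be a probability space with a measure-preserving involution ω ↦ ω̄. The data are generated by ω₀ ∼ μ. A *draw* is D(ω₀, ω), where ω ∼ μ is independent of ω₀ and D : Ω × Ω → ℝᵈ ∪ {†} is measurable. The symbol † denotes a void draw, which belongs to no hypothesis.

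The scheme is *mirrored* if

$$D(\omega,\omega')=D(\omega',\omega), \tag{1}$$

$$D(\bar\omega,\bar\omega')=2\theta-D(\omega,\omega'), \tag{2}$$

where 2θ − † = †. It is also *additive* if there is a map ξ : Ω → ℝᵈ with ξ(ω̄) = −ξ(ω) such that every non-void draw has the form

$$D(\omega,\omega')=\theta+\frac{\xi(\omega)+\xi(\omega')}{w(\omega,\omega')},\qquad w(\omega,\omega')>0. \tag{3}$$

The map D may depend on θ and on nuisance quantities, on which we condition. The analyst only needs to simulate draws given the data.

**Definition 3 (Support test).** The *support* of A is

$$\pi(A)=\mu\{\omega: D(\omega_0,\omega)\in A\}.$$

Given independent ω₁, …, ω_B ∼ μ, its *Monte Carlo support* is

$$\pi_B(A)=\frac1{2B+2}\sum_{b=1}^B\Big[\mathbb I\{D(\omega_0,\omega_b)\in A\}+\mathbb I\{D(\omega_0,\bar\omega_b)\in A\}\Big].$$

The *support test at level α* asserts every hypothesis with π(A) ≥ 1 − α. Its Monte Carlo version uses π_B instead.

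**Example 1 (Flat-prior posterior probability).** Let X = θ + ε, where ε has a known density and ε and −ε have the same law. Under the flat prior, the posterior is the law of X + ε′, for an independent copy ε′ of ε.

Take ω₀ = ε, ω̄ = −ω and D(ω, ω′) = θ + ω + ω′. This scheme is mirrored and additive, and π(A) is the posterior probability of A.

**Example 2 (Subsample means).** Let Xᵢ = θ + εᵢ for i = 1, …, n. The error vectors are independent and each is centrally symmetric. Their laws are otherwise unknown and may differ. Following Hartigan (1969), a draw is the mean of the Xᵢ over a uniformly random subset of {1, …, n}. The draw is void if the subset is empty.

In distribution, εᵢ = ω₀ᵢaᵢ, where the aᵢ are copies of the errors and ω₀ is independent of them and uniform on {−1, 1}ⁿ. Condition on the aᵢ and let ω̄ = −ω. The set T = {i : ωᵢ = ω′ᵢ} is a uniformly random subset given ω. If ω generated the data, the mean over T is

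$$D(\omega,\omega')=\theta+\frac{\sum_i\omega_ia_i+\sum_i\omega'_ia_i}{2|T|}.$$

This scheme is mirrored and additive. Its Monte Carlo support uses B random subsets and their complements, a pairing similar to that of Shah and Samworth (2013).

**Example 3 (Balanced randomized experiment).** Let 2n units have arbitrary fixed control outcomes yᵢ ∈ ℝᵈ, and suppose that treatment adds θ. The assignment ω₀ is uniform on the vectors in {−1, 1}²ⁿ with sum zero, where +1 denotes treatment.

To make a draw, sample a second assignment and retain the units on which the two assignments agree. Equally many treated and control units are retained, say m of each. The draw is the difference between their observed means, and is void if m = 0. Such differences underlie permutation confidence intervals (Maritz, 1979; Tritchler, 1984). Here

$$D(\omega,\omega')=\theta+\frac{\sum_i\omega_iy_i+\sum_i\omega'_iy_i}{2m}.$$

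With ω̄ = −ω, the scheme is mirrored and additive. No assumption is made about the yᵢ.

**Example 4 (Equivariant estimators).** Let Yᵢ = Mᵢθ + εᵢ, with known matrices Mᵢ and errors as in Example 2. For each subset T, let θ̂_T be a measurable estimator based on the observations in T, possibly void. Suppose that

$$\hat\theta_T\big((2M_i\beta-Y_i)_{i\in T}\big)=2\beta-\hat\theta_T\big((Y_i)_{i\in T}\big)\qquad\text{for all }\beta .$$

Least squares has this property. So do coordinatewise medians and symmetrically trimmed means in one-way layouts, including layouts with unequal group sizes.

A draw is θ̂_T for a uniformly random T. Use the representation of Example 2. The datasets generated by ω and ω′ coincide on T, which gives Equation 1. The displayed property gives Equation 2. The scheme is therefore mirrored, although it need not be additive.

## 3. The support test controls the familywise error rate independently of the number of hypotheses

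We begin with a deterministic statement about finitely many possible datasets.

**Lemma 1 (Few datasets can give strong support to a wrong hypothesis).** Let V be a finite set with an involution, and let D satisfy Equations 1 and 2 on V × V. Let U₁, U₂, … be disjoint sets with θ ∉ conv(Uⱼ). For ℓ ≥ 0, define

$$W=\big\{s\in V:\ \#\{t\in V: D(s,t)\notin U_j\}\le \ell\ \text{ for some } j\big\}.$$

Then |W| ≤ 4ℓ. If Equation 3 holds, then |W| ≤ 3ℓ.

*Proof.* See Appendix A. The count is of the kind used for tournament scores by Landau (1953) and for the jackknife+ by Barber et al. (2021). ∎

**Theorem 1 (Strong-sense familywise error rate of the support test).** For every mirrored scheme, hierarchy, θ and α ∈ (0, 1), the support test satisfies FWER ≤ 4α. If the scheme is additive, then

$$\mathrm{FWER}\le 3\alpha .$$

The same bounds hold for the Monte Carlo version, for every B ≥ 1.

*Proof.* By Lemma 1, monotonicity of support, and exchangeability. See Appendix B. ∎

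The examples of Section 2 give two immediate consequences.

**Corollary 1 (Frequentist error rate of a Bayesian test).** Consider a location model with any centrally symmetric error density and a flat prior. The test that asserts every member of a hierarchy with posterior odds at least τ has FWER at most 3/(1 + τ).

**Corollary 2 (Distribution-free verification).** For every sample size and dimension, the support test has FWER at most 3α in Examples 2 and 3, and at most 4α in Example 4. No moment conditions are required.

## 4. The factor of three cannot be improved

Some inflation is unavoidable. For a continuous error on the line, the hypotheses θ > 0 and θ < 0 already give FWER 2α at θ = 0. General symmetric errors can do worse.

**Theorem 2 (Worst-case inflation).** Fix 0 < α ≤ 3/10 and take θ = 0 in Example 1.

(a) Over all dimensions, symmetric densities and triples of disjoint open hypotheses, the supremum of the FWER equals 3α.

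(b) Over all dimensions, symmetric densities and finite families of disjoint open convex polyhedra, the supremum is at least 8α/3.

(c) For the thirteen hypotheses "θⱼ is the unique largest coordinate" in ℝ¹³, some symmetric density gives FWER at least 20α/9.

*Proof.* See Appendix C. ∎

Part (c) shows that the factor of two for Gaussian winners does not extend to all symmetric errors.

**Remark 1 (The structural assumptions are needed).** Take θ = 0 in ℝᵏ, with standard basis e₁, …, e_k, and let α = 1/k. The discrete errors below can be smoothed as in Appendix C.

*Symmetry.* Let ε be uniform on {e₁, …, e_k}. Given X = eⱼ, the flat-prior posterior is uniform on the k points eⱼ − eₗ. Coordinate j is uniquely largest with posterior probability 1 − α. The FWER is therefore 1.

*Joint support.* Let ε be uniform on {±e₁, …, ±e_k}. Given X = eⱼ, each separate statement θⱼ > θₗ has posterior probability 1 − α. A rule requiring only that each pairwise comparison be significant therefore errs with probability at least 1/2.

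*Disjointness.* With the same symmetric error, consider the convex cones Aⱼ = {x : xⱼ > ‖x‖₁/3}. All are wrong, and no point belongs to more than two. Given X = eⱼ, the support of Aⱼ is 1 − α/2. The FWER is again at least 1/2.

## 5. Application to ranking and comparison to related approaches

Each of the following is a hierarchy of convex hypotheses about k means.

- *The best set.* For fixed r, take one hypothesis for each set of r coordinates, stating that they exceed all the others.
- *The head of the ranking.* For every r and every ordered list of r coordinates, take the hypothesis that they are the r largest, in strictly that order. The depth to which the ranking is reported may then be chosen after seeing the data.
- *The winning margin.* For every j and rational δ ≥ 0, take the hypothesis that θⱼ exceeds all other coordinates by more than δ. This certifies a winner together with a lower bound on its lead.
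- *The optimal decision.* For each member of a finite set of decisions with costs linear in θ, take the hypothesis that it is uniquely optimal.

Winner verification can also be stated in terms of ordinary p-values. Put

$$p_{jl}=1-\pi(\{x:x_j>x_l\}).$$

In an additive scheme, the sign of a draw's j-versus-l contrast does not depend on its denominator. Consequently p_{jl} is the usual one-sided p-value in Example 1, the sign-flip p-value in Example 2, and the permutation p-value in Example 3.

**Corollary 3 (A winner can be verified by summing its pairwise p-values).** In Examples 1–3, declare candidate j uniquely best if

$$\sum_{l\ne j}p_{jl}\le\alpha/3 .$$

The probability of any false declaration is at most α, for every number of candidates.

*Proof.* By the union bound, the support for "j is uniquely best" is at least 1 − ∑_{l≠j} p_{jl}. Apply Theorem 1 at level α/3. ∎

For comparison, the Bonferroni rule requires (k − 1) max_{l≠j} p_{jl} ≤ α. The quantity 3∑_{l≠j} p_{jl} is never more than three times the Bonferroni quantity. When one rival dominates the sum, it is smaller by a factor approaching (k − 1)/3.

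As an illustration, suppose there is one close rival, the others are far behind, and the normal approximation applies. Take an error rate of 5% and power of 80%. The critical value for the support test is then 2.13, against 1.96 for a two-sided test of two prespecified candidates. The support test needs about 1.12 times the sample size of that test. Testing on a held-out half needs at least about 1.58 times, and Bonferroni correction for 1000 candidates needs about 2.85 times.

## 6. Discussion

Theorem 1 gives posterior probability and subsample support a frequentist interpretation that survives selection. Within any prespecified hierarchy, additive support of at least 59/60 certifies conclusions at an FWER of 5%. Rank verification at constant cost therefore requires neither a parametric model nor a large sample.

The guarantee has limitations. Examples 1, 2 and 4 need central symmetry of whole error vectors, which is stronger than symmetry of each coordinate. Example 3 avoids this assumption, but needs a balanced design and an additive effect. The theorem does not cover informative priors or optional stopping. Joint support also falls when many rivals are close to the winner, so power can depend on their number even though the threshold does not. When the errors are Gaussian with known covariance, Sood's (2025) procedure is more powerful.

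We have determined the optimal constant only for additive schemes with general hierarchies, where it is 3. For convex hypotheses it lies between 8/3 and 3. For the identity of the winner it lies between 20/9 and 3. We do not know whether 4 is optimal in Example 4.

## Appendix A. Proof of Lemma 1

Assume that W is non-empty. Assign to each s ∈ W one index j(s) that witnesses its membership. Write Wⱼ = {s ∈ W : j(s) = j}, nⱼ = |Wⱼ| and N = |W|. Define

$$L(s)=\{t\in V: D(s,t)\notin U_{j(s)}\},$$

so that |L(s)| ≤ ℓ.

*Step 1. Datasets supporting different hypotheses.* Let s, t ∈ W with j(s) ≠ j(t). By Equation 1, D(s, t) and D(t, s) are the same draw. It cannot belong to two disjoint sets, so t ∈ L(s) or s ∈ L(t). Counting unordered pairs gives

$$\tfrac12\Big(N^2-\sum_j n_j^2\Big)\le\sum_{s\in W}|L(s)|\le N\ell .$$

Since ∑ⱼ nⱼ² ≤ N maxⱼ nⱼ, it follows that

$$N\le2\ell+\max_j n_j. \tag{4}$$

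*Step 2. Datasets supporting the same hypothesis.* Let s, t ∈ Wⱼ, possibly equal. Equations 1 and 2 give

$$D(t,\bar s)=D(\bar s,t)=2\theta-D(s,\bar t).$$

If both D(s, t̄) and D(t, s̄) belonged to Uⱼ, their midpoint θ would belong to conv(Uⱼ). Hence t̄ ∈ L(s) or s̄ ∈ L(t).

Summing over ordered pairs gives nⱼ² ≤ 2nⱼℓ. Thus nⱼ ≤ 2ℓ, and Equation 4 gives N ≤ 4ℓ.

*Step 3. The additive case.* This step is the usual rank argument for a single randomization test. Fix j with Wⱼ non-empty. Only finitely many draws D(s, t) lie in Uⱼ, and their convex hull is compact and excludes θ. There is therefore a linear functional g such that

$$D(s,t)\in U_j\ \Longrightarrow\ g(D(s,t)-\theta)>0 .$$

Choose s ∈ Wⱼ to minimize g(ξ(s)). For every t ∈ Wⱼ,

$$g\big(\xi(s)+\xi(\bar t)\big)=g(\xi(s))-g(\xi(t))\le0 .$$

By Equation 3, D(s, t̄) is void or lies outside Uⱼ. So L(s) contains t̄ for every t ∈ Wⱼ. Thus nⱼ ≤ ℓ, and Equation 4 gives N ≤ 3ℓ. ∎

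## Appendix B. Proof of Theorem 1

Write C = 3 for an additive scheme and C = 4 otherwise.

*Step 1. Reduction to disjoint sets.* Call two wrong hypotheses equivalent if some wrong hypothesis contains both. This relation is transitive, because two hypotheses containing a common non-empty set are nested. For the same reason, any finitely many members of an equivalence class lie in a single wrong hypothesis.

Let U₁, U₂, … be the unions of the equivalence classes. They are Borel sets. They are disjoint, since wrong hypotheses that intersect are nested and hence equivalent. Any finite subset of Uⱼ lies in one wrong hypothesis, so θ ∉ conv(Uⱼ).

Support increases under inclusion. This is the property that makes a Bayesian test a closed testing procedure (Marcus, Peritz and Gabriel, 1976; Fryer, Arning and Wilson, 2023, Theorem 1). If any wrong hypothesis is asserted, some Uⱼ therefore has support at least 1 − α. The same is true of Monte Carlo support.

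*Step 2. Monte Carlo support.* As in other Monte Carlo tests (Dwass, 1957), we place the observed and simulated elements on an equal footing. Let V = {0, …, B} × {+, −}, with the involution that changes the sign. Set

$$\omega_{(b,+)}=\omega_b,\qquad \omega_{(b,-)}=\bar\omega_b .$$

Apply Lemma 1 to the array D(ω_s, ω_t), with ℓ = α|V|. For every realization,

$$|W|\le C\alpha|V|.$$

The law of (ω_s)_{s∈V} is unchanged by permuting the indices b, or by exchanging the two signs at any one index. These operations act transitively on V and relabel W accordingly. Every element of V thus has the same probability of belonging to W, and

$$\Pr\{(0,+)\in W\}=\frac{\mathbb E|W|}{|V|}\le C\alpha .$$

If π_B(Uⱼ) ≥ 1 − α, then at least (1 − α)|V| of the draws D(ω₀, ω_t) lie in Uⱼ. Hence (0, +) ∈ W. Together with Step 1, this proves the Monte Carlo bound.

*Step 3. Exact support.* Given ω₀, the strong law of large numbers gives π_B(Uⱼ) → π(Uⱼ) almost surely, simultaneously for the countably many j. Fix α′ ∈ (α, 1). If π(Uⱼ) ≥ 1 − α, then almost surely π_B(Uⱼ) ≥ 1 − α′ for all large B. By Fatou's lemma and Step 2,

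$$\Pr\{\exists j:\pi(U_j)\ge1-\alpha\}\le\liminf_{B\to\infty}\Pr\{\exists j:\pi_B(U_j)\ge1-\alpha'\}\le C\alpha' .$$

Let α′ decrease to α. If the scheme was defined conditionally on nuisance quantities, averaging over them preserves the bound. ∎

## Appendix C. Proof of Theorem 2

*Step 1. A common construction.* Suppose we have a finite set S = −S ⊂ ℝᵈ∖{0} and a subset W ⊂ S. Suppose that each s ∈ W has an open wrong hypothesis A(s) and a list L(s) ⊂ S of at most ℓ points, such that

$$s+t\in A(s)\qquad\text{for all }t\in(S\cup\{0\})\setminus L(s). \tag{5}$$

Give the error mass α/ℓ at each point of S, and put the remaining mass at 0. Each construction below has |S| ≤ 10ℓ/3, so this is a symmetric probability distribution. When the error equals s ∈ W, the support of A(s) is at least 1 − α. Hence

$$\mathrm{FWER}\ge\alpha|W|/\ell. \tag{6}$$

To obtain a density, add an independent error uniform on a small ball centred at 0. Equation 5 concerns finitely many points of open sets, so Equation 6 remains true.

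*Step 2. Part (a).* Let e_{i,u} be a basis of ℝ³ᵐ, with i taken modulo 3 and 1 ≤ u ≤ m. Put p_{i,u} = e_{i,u} and q_{i,u} = −e_{i−1,u}. Let Rᵢ consist of all the p_{i,u} and q_{i,u}, and let W = S = R₀ ∪ R₁ ∪ R₂. Define

$$L(p_{i,u})=\{p_{i+1,v}:\text{all }v\}\cup\{q_{i+1,v}:v\ge u\}\cup\{q_{i-1,v}:v<u\},$$

$$L(q_{i,u})=\{q_{i+1,v}:\text{all }v\}\cup\{p_{i-1,v}:v\ge u\}\cup\{p_{i+1,v}:v\le u\}.$$

These lists have 2m and 2m + 1 elements respectively. Let

$$C_i=\{s+t:\ s\in R_i,\ t\in(S\cup\{0\})\setminus L(s)\}.$$

Define a linear functional by gᵢ(e_{i,u}) = m + u, gᵢ(e_{i−1,u}) = −u and gᵢ(e_{i+1,u}) = 0. It equals m + u at p_{i,u} and u at q_{i,u}. Its only negative values on S are −(m + v) at q_{i+1,v} and −v at p_{i−1,v}. The lists exclude every sum on which it is non-positive. Thus gᵢ > 0 on Cᵢ, and 0 ∉ conv(Cᵢ).

Next, for s ∈ Rᵢ and t ∈ R_{i+1}, at least one of the two points lists the other:

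- p_{i,u} lists every p_{i+1,v}, and q_{i,u} lists every q_{i+1,v}.
- p_{i,u} lists q_{i+1,v} when v ≥ u, and is listed by it when u ≥ v.
- q_{i,u} lists p_{i+1,v} when v ≤ u, and is listed by it when u < v.

A non-zero vector has at most one representation as an unordered sum of two elements of S ∪ {0}. A point common to two of the Cᵢ would therefore come from two points in different Rᵢ, neither of which lists the other. Hence the Cᵢ are disjoint.

Small open neighbourhoods of the Cᵢ are disjoint wrong hypotheses satisfying Equation 5. Equation 6 gives FWER ≥ 6mα/(2m + 1), which tends to 3α. Theorem 1 gives the matching upper bound.

*Step 3. Part (b).* Let J = 2m + 1 and M = 3m + 3. Take a basis b₁, …, b_M, a₁, …, a_J, with corresponding coordinates y_u and z_j. Let S consist of these vectors and their negatives, and let W = {±b_u} ∪ {aⱼ}.

Write j → l if l − j ∈ {1, …, m} modulo J. Exactly one of j → l and l → j holds when j ≠ l. Put j⁺ = j, j⁻ = J + 1 − j and c = M + 1/2. For a sign σ, define

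$$g=\sum_u u\,y_u,\qquad f_j^\sigma=2Mz_j+\sigma\sum_u(u-j^\sigma-M)\,y_u .$$

The hypotheses are the open polyhedra

$$B^\sigma=\{\sigma g>0,\ \ f_j^\sigma<c\text{ for all }j\},$$

$$A_j=\{f_j^+>c,\ \ f_j^->c,\ \ 2z_j>z_l\text{ if }j\to l,\ \ z_j>2z_l\text{ if }l\to j\}.$$

Any two of them have a pair of opposite defining inequalities, so they are disjoint. None contains 0. Assign B^σ to σb_u and Aⱼ to aⱼ, with lists

$$L(\sigma b_u)=\{-\sigma b_v:v\ge u\}\cup\{a_j:j^\sigma<u\},$$

$$L(a_j)=\{-a_j\}\cup\{a_l:l\to j\}\cup\{b_u:u\le j^+\}\cup\{-b_u:u\le j^-\}.$$

The first has at most (M − u + 1) + (u − 1) = M elements. The second has 1 + m + (J + 1) = M.

To check Equation 5, first let s = σb_u and let t be unlisted. Then σg(s + t) > 0. The value of f_j^σ(s + t) is u − v < c when t = −σb_v. It is M + u − j^σ ≤ M when t = aⱼ, and it is negative otherwise. Thus s + t ∈ B^σ.

Now let s = aⱼ and let t be unlisted. The value of f_j^σ(s + t) is M + u − j^σ ≥ M + 1 when t = σb_u, and is at least 2M otherwise. At s + t we also have z_j ≥ 1. Moreover z_l ≤ 1 when j → l, and z_l ≤ 0 when l → j. Thus s + t ∈ Aⱼ.

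Here |S| = 10m + 8, |W| = 8m + 7 and ℓ = 3m + 3. The bound in Equation 6 tends to 8α/3.

*Step 4. Part (c).* Label the standard basis of ℝ¹³ as e_∗, eⱼ for j modulo 8, and c₁, …, c₄. Choose a two-to-one map h from the eight indices j onto {1, 2, 3, 4}. Define

$$s_j=7e_*-3e_j+e_{j+1}+e_{j+2}+e_{j+3}+2c_{h(j)},$$

$$t_1=-t_2=6(c_1-c_2),\qquad t_3=-t_4=6(c_3-c_4).$$

Let W = S consist of the twenty vectors ±sⱼ and t_r. Assign winners and lists as follows.

| Point | Winning coordinate | List |
|---|---|---|
| sⱼ | e_∗ | all eight −sₗ, and t_{h(j)} |
| −sⱼ | eⱼ | sⱼ, the four −sₗ with l − j ∈ {4, 5, 6, 7}, and all four t_r |
| t_r | c_r | the other three t_{r′}, and the six sⱼ with h(j) ≠ r |

Each list has nine elements. Adding 0 or the point itself preserves the assigned winner. The remaining unlisted sums are as follows.

| Sum | Assigned coordinate | All other coordinates |
|---|---|---|
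| sⱼ + sₗ | 14 | ≤ 4 |
| sⱼ + t_r, with r ≠ h(j) | 7 | ≤ 6 |
| −sⱼ + sₗ, with l ≠ j | ≥ 3 | ≤ 2 |
| −sⱼ − sₗ, with l − j ∈ {1, 2, 3} | 3 | ≤ 2 |
| t_r + sⱼ, with h(j) = r | 8 | ≤ 7 |
| t_r − sⱼ | ≥ 4 | ≤ 3 |

Thus Equation 5 holds. All thirteen hypotheses are wrong at θ = 0, so Equation 6 gives FWER ≥ 20α/9. ∎
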